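\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[round]{natbib}
\usepackage{tikz}
\usepackage[margin=1in]{geometry}

\newcommand{\indep}{\perp\!\!\!\perp}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{assumption}{Assumption}
\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{example}{Example}

\begin{document}

\title{\bf Proximal mediation analysis when proxies affect the mediator: a complete criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Two proxies of an unmeasured confounder can identify natural direct and indirect effects, but the proximal mediation formula forbids either proxy from causing the mediator. We determine exactly which exclusion restrictions on the proxies are needed. Under completeness and bridge conditions, natural effects are identified if each proxy is directly linked to at most one of exposure, mediator and outcome, the two are linked neither to the same variable nor to each other, and neither is caused by the mediator or the outcome. In particular, either proxy may cause the mediator. In every other causal diagram identification fails, even with binary variables, complete proxies and solvable bridge equations. The result is a case of a necessary and sufficient criterion that covers any number of ordered mediators, path-specific effects and population intervention effects. The identifying formulae allow for a continuous confounder and lead to multiply robust estimators.
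\end{abstract}

\section{Introduction}

Natural direct and indirect effects split the effect of an exposure $A$ on an outcome $Y$ into a part that passes through a mediator $M$ and a part that does not \citep{robins1992,pearl2001}. Their identification usually requires all confounders to be measured. Proximal methods replace this requirement by the availability of two proxies, $Z$ and $W$, of an unmeasured confounder $U$ \citep{kuroki2014,miao2018,cui2024}. \citet{dukes2023} showed that one such pair identifies natural effects. Their theorem allows $Z$ to be linked to the exposure and $W$ to the outcome, but neither may be linked to the mediator. They pointed out this restriction and suggested that further proxies could be collected to relax it. It matters in practice, since a baseline measurement of the mediator is an obvious candidate for a proxy and will often affect the mediator itself.

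The same restriction is kept by \citet{bai2025} for population intervention indirect effects, and by \citet{bai2026} for a path-specific effect with two mediators. \citet{zhang2026} let a proxy affect the mediator, for interventional effects and a confounder that is induced by treatment. The closest work to ours is that of \citet{guo2026} on the front-door functional. One of their models lets one proxy cause the mediator while the other is linked to exposure and outcome. General algorithms for interventional distributions are given by \citet{shpitser2023} and \citet{schott2026}. All of these results are sufficient conditions for identification.

We give a condition that is necessary as well as sufficient. For natural effects, there are exactly three maximal sets of links between the proxies and $(A,M,Y)$ that permit identification. The first is that of \citet{dukes2023}. The second can also be handled by adapting the argument of \citet{guo2026}. The third, in which one proxy is linked to the exposure and the other causes the mediator, appears to be new. Every remaining diagram is ruled out by a counterexample. We then prove the corresponding criterion for any number of ordered mediators, together with a single construction that produces the identifying formulae and multiply robust estimators. Proofs are collected in the Appendix.

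\section{Nonparametric identification of natural effects}\label{sec:natural}

\subsection{Preliminaries}

Let $A$ be binary and let $X$ denote measured baseline covariates. Write $M(a)$ and $Y(a,m)$ for the potential mediator and outcome. The target is $\psi=E[Y\{1,M(0)\}]$, assumed finite. All other variables may be discrete, continuous or vector-valued, except that $Y$ is real. We assume that densities, denoted by $f$, exist with respect to a product of $\sigma$-finite measures, and we write $dm$, $dw$, and so on for those measures. Identities between functions hold almost everywhere.

\begin{assumption}\label{as:latent}
(Latent mediation conditions): For $a,a'\in\{0,1\}$ and all $m$,
\begin{enumerate}
\item $M=M(A)$, $Y=Y(A,M)$ and $f(a,m\mid U,X)>0$;
\item $Y(a,m)\indep A\mid U,X$, \ $M(a)\indep A\mid U,X$ \ and \ $Y(a,m)\indep M(a)\mid A=a,U,X$;
\item $Y(a,m)\indep M(a')\mid U,X$.
\end{enumerate}
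\end{assumption}
These are Assumptions 1--4 of \citet{dukes2023}. By the mediation formula of \citet{pearl2001}, applied with covariates $(U,X)$, they imply
\begin{equation}\label{eq:latent}
\psi=E\int E(Y\mid A=1,m,U,X)f(m\mid A=0,U,X)\,dm .
\end{equation}

\begin{assumption}\label{as:proxy}
(Proxies): $Z$ and $W$ are independent given $(U,X)$, given $(A,U,X)$ and given $(A,M,U,X)$. In addition, one of the following holds.
\begin{itemize}
\item[] {\rm(AY)} \ $W\indep(A,M)\mid U,X$ \ and \ $Z\indep(M,Y)\mid A,U,X$.
\item[] {\rm(MY)} \ $W\indep(A,M)\mid U,X$, \ $Z\indep A\mid U,X$ \ and \ $Z\indep Y\mid A,M,U,X$.
\item[] {\rm(AM)} \ $W\indep A\mid U,X$, \ $Z\indep M\mid A,U,X$ \ and \ $(Z,W)\indep Y\mid A,M,U,X$.
\end{itemize}
\end{assumption}
The two letters name the variables to which $Z$ and $W$ may be linked; see Figure~\ref{fig}. Assumption 5 of \citet{dukes2023} implies the version with (AY).

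\begin{figure}[t]
\centering
\begin{tikzpicture}[scale=0.8,>=stealth]
\foreach \s/\x/\lab in {1/0/(AY),2/6.3/(MY),3/12.6/(AM)}{
\node (a\s) at (\x,0) {$A$};
\node (m\s) at (\x+2,1) {$M$};
\node (y\s) at (\x+4,0) {$Y$};
\node (z\s) at (\x,2.2) {$Z$};
\node (w\s) at (\x+4,2.2) {$W$};
\node at (\x+2,-0.9) {\lab};
\draw[->] (a\s)--(m\s); \draw[->] (m\s)--(y\s); \draw[->] (a\s)--(y\s);}
\draw[->,very thick] (z1)--(a1); \draw[->,very thick] (w1)--(y1);
\draw[->,very thick] (z2)--(m2); \draw[->,very thick] (w2)--(y2);
\draw[->,very thick] (z3)--(a3); \draw[->,very thick] (w3)--(m3);
\end{tikzpicture}
\caption{The maximal diagrams in which natural effects are identified. The variables $U$ and $X$ point to every vertex and are not drawn. The edge between $Z$ and $A$ may be reversed.}
\label{fig}
\end{figure}

We say that $Z$ is \emph{complete} given some conditioning values if every $g(U)$ that is integrable given those values, and has mean zero given those values and $Z$, is zero almost surely.

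\begin{assumption}\label{as:complete}
(Completeness): $Z$ is complete given $(A=1,M=m,X=x)$ and given $(A=0,X=x)$, for almost all $m$ and $x$.
\end{assumption}
This is Assumption 6 of \citet{dukes2023}, stated for integrable rather than square-integrable $g$. The latter version suffices whenever the functions to which we apply it are square-integrable. Throughout, a \emph{solution} of a bridge equation is required to make both sides converge absolutely, also after integration over the proxy that is being conditioned on.

\subsection{Three proximal mediation formulae}

\begin{theorem}\label{th:natural}
Let Assumptions \ref{as:latent}--\ref{as:complete} hold, and suppose that the expectations given for $\psi$ below exist.

(Part 1) Under {\rm(AY)}, if $h_1$ and $h_0$ solve
\begin{align}
E\{h_1(W,M,X)\mid Z,A=1,M,X\}&=E(Y\mid Z,A=1,M,X),\label{eq:h1}\\
E\{h_0(W,X)\mid Z,A=0,X\}&=E\{h_1(W,M,X)\mid Z,A=0,X\},\label{eq:h0}
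\end{align}
then $\psi=E\{h_0(W,X)\}$.

(Part 2) Under {\rm(MY)}, if $h_1$ solves \eqref{eq:h1} and $h_2$ solves, for almost every $m$,
\begin{equation}\label{eq:h2}
E\{(1-A)h_2(W,m,X)\mid Z,X\}=E\{h_1(W,m,X)\mid Z,X\},
\end{equation}
then $\psi=E\{(1-A)h_2(W,M,X)\}$.

(Part 3) Under {\rm(AM)}, if $g_1$, $g_2$ and $g_3$ solve, for almost every $m$,
\begin{align}
E\{g_1(W,m,X)\mid Z,A=0,X\}&=f(m\mid Z,A=0,X),\label{eq:g1}\\
E\{g_2(W,m,X)\mid Z,A=1,M=m,X\}&=\frac{E\{g_1(W,m,X)\mid Z,A=1,X\}}{f(m\mid Z,A=1,X)},\label{eq:g2}\\
E\{g_3(W,X)\mid Z,A=1,X\}&=E\{Yg_2(W,M,X)\mid Z,A=1,X\},\label{eq:g3}
\end{align}
then $\psi=E\{g_3(W,X)\}$.
\end{theorem}
Equation \eqref{eq:g2} is read with its denominator cleared. Solutions need not be unique. The proof does not use that the two exposure levels differ, so the same formulae give every $E[Y\{a,M(a')\}]$, and hence the natural direct and indirect effects.

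Part 1 is Theorem 2.1 of \citet{dukes2023}. When $Z$ causes $M$, the variable $h_1(W,M,X)$ depends on both proxies and \eqref{eq:h0} is no longer valid. Part 2 avoids this by correcting for exposure assignment first, at a fixed value $m$, and inserting the observed mediator last. In Part 3, $g_2$ stands in for the ratio $f(m\mid A=0,U,X)/f(m\mid A=1,U,X)$, and $g_3$ carries the reweighted outcome from the exposed to the whole population. Neither part needs a further proxy or a further completeness condition. The Appendix gives examples with continuous $U$ in which all the bridge functions have closed forms.

The argument of \citet{guo2026} for their second set of assumptions also identifies $\psi$ under (MY), using a different second bridge and completeness of both proxies. Under (AM) it gives $E[A\,Y\{1,M(0)\}]$, but not $\psi$.

\subsection{No other diagram permits identification}\label{sec:sharp}

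From here on we suppress $X$; all statements are conditional on it. A \emph{diagram} is a directed acyclic graph on $(U,Z,W,A,M,Y)$ that contains $A\to M\to Y$, $A\to Y$, and an edge from $U$ to every other vertex. The remaining edges are arbitrary, so the proxies may be measured before or after treatment. A \emph{model} for a diagram is a nonparametric structural equation model with independent errors in which each variable has a density given its parents. An equation need not use all of its arguments. A \emph{history} is one of $\emptyset$, $(a)$, $(a,m)$ and $(a,m,y)$. A model is \emph{regular} if every history has positive density given $U$, and both proxies are complete given every history.

\begin{theorem}\label{th:sharp}
(Part 1) The parameter $\psi$ is identified among the regular categorical models for a diagram if and only if, up to exchanging $Z$ and $W$, the diagram is a subgraph of one of those in Figure~\ref{fig}. Every other diagram has two regular models, with all variables binary and all bridge equations solvable, that have the same observed law and different values of $\psi$.

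(Part 2) Add either $Z\to M$ or $W\to M$ to the diagram {\rm(AY)} as drawn, and let all variables be binary. For Lebesgue-almost every choice of the conditional probability tables, the values of $\psi$ in regular models with the same observed law include an interval of positive length.
\end{theorem}
The diagram with $Z\to A$, $W\to M$ and $W\to Y$ satisfies the usual proximal assumptions for the total effect. Part 2 shows that those assumptions do not suffice for natural effects. A proxy may affect the mediator, but it must then give up its other link.

\section{A complete criterion for ordered mediators}\label{sec:general}

\subsection{Preliminaries}

Let $V_1,\dots,V_{K-1}$ be ordered mediators. Put $V_0=A$, $V_K=Y$ and $\bar v_j=(v_1,\dots,v_j)$. A diagram now contains $V_i\to V_j$ for all $i<j$, and a history is $\emptyset$ or $(a,\bar v_j)$ with $0\le j\le K$. Models and regularity are defined as before.

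Choose labels $\alpha_1\in\{0,1\}$ and $\alpha_2,\dots,\alpha_K\in\{0,1,*\}$, and set $\alpha_0=*$. The label $*$ stands for the exposure actually received: let $\alpha_j(b)=b$ if $\alpha_j=*$, and $\alpha_j(b)=\alpha_j$ otherwise. Define nested potential outcomes and their final mean by
\[
\tilde V_j=V_j\{\alpha_j(A),\tilde V_1,\dots,\tilde V_{j-1}\}\quad(1\le j\le K),\qquad \psi_\alpha=E(\tilde V_K),
\]
where we assume $E|\tilde V_K|<\infty$. Then $\alpha=(0,1)$ gives $\psi$. Labels in $\{0,1\}$ give the functionals that define total and path-specific effects \citep{avin2005,zhou2022}. The choice $\alpha=(0,*)$ gives the population intervention functional of \citet{fulcher2020}, which has the front-door form.

All histories below share one running vector $v=\bar v_K$. For a history $t$, let $|t|$ be the number of coordinates of $v$ that it contains, $f(z,w,t)$ the observed joint density, and $p_t=f(t\mid u)$, with $p_\emptyset=1$. Write $k_{a,0}=f(a\mid u)$ and $k_{a,j}=f(v_j\mid a,\bar v_{j-1},u)$. For a set $\cE$ of pairs $(a,j)$, let
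\[
\psi(\cE)=\iint v_K\prod_{(a,j)\in\cE}k_{a,j}\;dv\,dF(u),
\]
assumed absolutely convergent. For example, \eqref{eq:latent} says that $\psi=\psi[\{(0,1),(1,2)\}]$.

\subsection{Chains of bridge equations}

The product in $\psi(\cE)$ is a ratio of densities $p_t$. The idea is to replace each $p_t$ by the observed kernel $f(z,w,t)$, and to order the kernels so that the unknown laws of the proxies cancel between neighbours.

\begin{definition}\label{def:chain}
Histories $t_0,s_1,t_1,\dots,s_N,t_N$, with $N\ge1$, form a \emph{chain} for $\cE$ if
\begin{enumerate}
\item each $p_{s_i}>0$, and $p_{t_0}\prod_{i=1}^N(p_{t_i}/p_{s_i})=\prod_{(a,j)\in\cE}k_{a,j}$;
\item $f(z\mid u,t_{i-1})=f(z\mid u,s_i)$ and $f(w\mid u,s_i)=f(w\mid u,t_i)$ for $1\le i\le N$, wherever both sides are defined;
\item $Z$ and $W$ are independent given $U$ and any one of $s_1,t_1,\dots,s_N,t_N$.
\end{enumerate}
\end{definition}
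Put $d_0=K$ and $d_i=\max(|s_i|,|t_i|,\dots,|s_N|,|t_N|)$. Starting from $h_0=v_K$ and $q_{N+1}=1$, consider the following equations for $h_i(w,\bar v_{d_i})$ and $q_i(z,\bar v_{d_i})$, $1\le i\le N$:
\begin{align}
\int h_i\,f(z,w,s_i)\,dw&=\iint h_{i-1}\,f(z,w,t_{i-1})\,dw\prod_{d_i<j\le d_{i-1}}dv_j,\label{eq:H}\\
\int q_i\,f(z,w,s_i)\,dz&=\int q_{i+1}\,f(z,w,t_i)\,dz.\label{eq:Q}
\end{align}
The index now counts the steps of the chain. Both equations involve only the observed law.

\begin{theorem}\label{th:chain}
Take a chain for $\cE$ and fix $r\in\{0,\dots,N\}$. Suppose that $h_i$ solves \eqref{eq:H} and $Z$ is complete given $s_i$ for $i\le r$, and that $q_i$ solves \eqref{eq:Q} and $W$ is complete given $s_i$ for $i>r$. Then
\begin{equation}\label{eq:formula}
\psi(\cE)=\iiint q_{r+1}\,h_r\,f(z,w,t_r)\,dz\,dw\,d\bar v_{d_r},
\end{equation}
provided that the integral converges absolutely. If all variables are categorical and both proxies are complete given each $s_i$, then all the $h_i$ and $q_i$ exist.
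\end{theorem}
Each chain therefore gives $N+1$ identification strategies. For the chain behind (AY), these are the three strategies of \citet{dukes2023}. For the chain behind (MY), the choice $r=1$ is the analogue of the formula of \citet{guo2026}. If the matrices $B_t=\{f(z,w,t)\}_{z,w}$ are square and invertible, \eqref{eq:formula} becomes
\[
\psi(\cE)=\int v_K\;\mathbf 1^TB_{t_N}B_{s_N}^{-1}\cdots B_{t_1}B_{s_1}^{-1}B_{t_0}\mathbf 1\;dv .
\]
Products of this kind appear in \citet{kuroki2014}, \citet{miao2018} and, over time, in \citet{tennenholtz2020}. The question is when a suitable ordering exists, and whether anything else can succeed when it does not.

\subsection{The criterion}

\begin{definition}\label{def:adm}
A diagram is \emph{admissible} for $\alpha$ if
\begin{enumerate}
\item[(i)] $Z$ and $W$ are not adjacent, and none of $V_0,\dots,V_K$ is adjacent to both;
\item[(ii)] neither proxy is a child of any of $V_1,\dots,V_K$;
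\item[(iii)] $\alpha_i=\alpha_j$ whenever $V_i$ and $V_j$ are adjacent to the same proxy, $0\le i<j\le K$.
\end{enumerate}
\end{definition}
For $b\in\{0,1\}$, let $\cE^b=\{(\alpha_j(b),j):0\le j\le K\}$.

\begin{theorem}\label{th:main}
(Part 1) If a diagram is admissible for $\alpha$, there are two sequences of histories, depending only on the diagram and $\alpha$, that are chains for $\cE^0$ and $\cE^1$ in every regular model. Moreover $\psi_\alpha=\psi(\cE^0)+\psi(\cE^1)$. Hence $\psi_\alpha$ is identified by \eqref{eq:formula}, for $U$ of any type, whenever the bridge equations have solutions and that integral converges absolutely. Both provisos hold in every regular categorical model.

(Part 2) If a diagram is not admissible for $\alpha$, it has two regular models, with all variables binary, that have the same observed law and different values of $\psi_\alpha$. In both, every matrix $B_t$ is invertible, so \eqref{eq:H} and \eqref{eq:Q} have unique solutions along any sequence of histories.
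\end{theorem}
Condition (iii) is the analogue of the recanting district criterion of \citet{shpitser2013}, with the neighbours of a proxy in the role of a district. Although a proxy is observed, it is already being used to learn about $U$, and its own links then restrict identification as those of a hidden variable would.

We note three consequences. For the effect studied by \citet{bai2026}, which has $\alpha=(1,0,1)$, the proxy $W$ may cause the first mediator as well as the outcome, while $Z$ is linked to either the exposure or the second mediator. For $\alpha=(0,0,1)$, both proxies may cause a bivariate mediator, provided that they act on different components and on nothing else. For $\alpha=(0,*)$, the maximal pairs of neighbour sets are $(\{A\},\{Y\})$ and $(\{M\},\{A,Y\})$. These are the patterns of \citet{bai2025} and \citet{guo2026}, and Theorem~\ref{th:main} shows that there is no third.

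\section{Multiply robust estimation}

Fix a chain, and define
\[
\mathcal S_i(q,h)=\iiint qh\,f(z,w,s_i)\,dz\,dw\,d\bar v_{d_i},\qquad
\mathcal T_i(q,h)=\iiint qh\,f(z,w,t_i)\,dz\,dw\,d\bar v_{d_i}.
\]
Each is the mean of an explicit function of one observation $O$. To form it, evaluate $qh$ at the observed $Z$, $W$ and those $V_j$ that lie in the history, integrate over the other coordinates of $\bar v_{d_i}$, and multiply by $I(A=a)$ if the history begins with $a$. Let $\varphi(O;q,h)$ be the function obtained in this way from
\[
\Phi(q,h)=\sum_{i=0}^N\mathcal T_i(q_{i+1},h_i)-\sum_{i=1}^N\mathcal S_i(q_i,h_i).
\]
Under (AY), $\varphi-\psi$ is the influence function of \citet{dukes2023}. Under (MY),
\begin{align*}
\varphi={}&Aq_1(Z,M)\{Y-h_1(W,M)\}+(1-A)h_2(W,M)\\
&+\int q_2(Z,m)\{h_1(W,m)-(1-A)h_2(W,m)\}\,dm .
\end{align*}
Covariates enter as a further argument of every function.

\begin{theorem}\label{th:mr}
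Suppose that all the $h_i$ and $q_i$ exist and that $Z$ is complete given each $s_i$. Let $\tilde h_i=h_i+\Delta h_i$ and $\tilde q_i=q_i+\Delta q_i$, $1\le i\le N$, be working functions, and suppose that the forms in $\Phi$ converge absolutely for all pairs of true and working functions. Then
\begin{equation}\label{eq:bias}
E\{\varphi(O;\tilde q,\tilde h)\}-\psi(\cE)=\sum_{i=1}^{N-1}\mathcal T_i(\Delta q_{i+1},\Delta h_i)-\sum_{i=1}^N\mathcal S_i(\Delta q_i,\Delta h_i).
\end{equation}
The bias is zero if, for some $r\in\{0,\dots,N\}$, the functions $\tilde h_1,\dots,\tilde h_r$ and $\tilde q_{r+1},\dots,\tilde q_N$ are correct.

Let $\hat\psi$ be the cross-fitted mean of $\varphi(O;\hat q,\hat h)$ over $n$ independent observations, with a fixed number of folds of comparable size. Suppose that $\varphi(O;q,h)$ has finite variance $\sigma^2$ and that, in each fold, $\varphi(\cdot;\hat q,\hat h)-\varphi(\cdot;q,h)$ has $L_2$ norm $o_p(1)$ and \eqref{eq:bias} is $o_p(n^{-1/2})$. Then $n^{1/2}\{\hat\psi-\psi(\cE)\}$ converges in distribution to $\mathcal N(0,\sigma^2)$.
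\end{theorem}
The estimating function is thus triply robust under (MY) and quadruply robust under (AM). The argument follows \citet{cui2024}, \citet{dukes2023} and \citet{chernozhukov2018}.

\section{Discussion}

Theorem~\ref{th:main} settles which exclusion restrictions on a pair of proxies identify a mediation functional when only the proxies are assumed to be informative about the confounder. If $A$, $M$ or $Y$ is also assumed to be informative, some inadmissible diagrams can be handled by array decompositions \citep{kuroki2014,allman2015}. For this reason we claim failure at almost every law only for the two diagrams in Part 2 of Theorem~\ref{th:sharp}.

For continuous $U$, solvability of the bridge equations remains an assumption, as it is in \citet{dukes2023}. Different chains require different equations, and the general chain built in the Appendix is not the shortest. We make no claim of semiparametric efficiency. Choosing among chains on grounds of precision, and extending the criterion to more than two proxies, are natural next steps.

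\begin{thebibliography}{99}\small
\bibitem[Allman et al.(2015)]{allman2015} Allman, E. S., Rhodes, J. A., Stanghellini, E. and Valtorta, M. (2015). Parameter identifiability of discrete Bayesian networks with hidden variables. \emph{J. Causal Inference} 3, 189--205.
\bibitem[Avin et al.(2005)]{avin2005} Avin, C., Shpitser, I. and Pearl, J. (2005). Identifiability of path-specific effects. \emph{Proc. IJCAI}, 357--363.
\bibitem[Bai et al.(2025)]{bai2025} Bai, Y., Cui, Y. and Sun, B. (2025). Proximal inference for indirect and intervening effects in population interventions. arXiv:2504.11848.
\bibitem[Bai et al.(2026)]{bai2026} Bai, Y., Wu, S., Sun, B. and Cui, Y. (2026). Proximal path-specific inference. arXiv:2605.09462.
\bibitem[Chernozhukov et al.(2018)]{chernozhukov2018} Chernozhukov, V., Chetverikov, D., Demirer, M., Duflo, E., Hansen, C., Newey, W. and Robins, J. (2018). Double/debiased machine learning for treatment and structural parameters. \emph{Econom. J.} 21, C1--C68.
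\bibitem[Cui et al.(2024)]{cui2024} Cui, Y., Pu, H., Shi, X., Miao, W. and Tchetgen Tchetgen, E. (2024). Semiparametric proximal causal inference. \emph{J. Am. Statist. Assoc.} 119, 1348--1359.
\bibitem[Dukes et al.(2023)]{dukes2023} Dukes, O., Shpitser, I. and Tchetgen Tchetgen, E. (2023). Proximal mediation analysis. \emph{Biometrika} 110, 973--987. Numbering follows arXiv:2109.11904.
\bibitem[Fulcher et al.(2020)]{fulcher2020} Fulcher, I. R., Shpitser, I., Marealle, S. and Tchetgen Tchetgen, E. (2020). Robust inference on population indirect causal effects: the generalized front door criterion. \emph{J. R. Statist. Soc. B} 82, 199--214.
\bibitem[Gilula(1979)]{gilula1979} Gilula, Z. (1979). Singular value decomposition of probability matrices: probabilistic aspects of latent dichotomous variables. \emph{Biometrika} 66, 339--344.
\bibitem[Guo et al.(2026)]{guo2026} Guo, H., Wen, B. Y. and Shpitser, I. (2026). Proximal identification and estimation in front-door causal structures with unobserved confounding of the mediator. \emph{Proc. UAI}, PMLR 337, 1857--1881.
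\bibitem[Kuroki and Pearl(2014)]{kuroki2014} Kuroki, M. and Pearl, J. (2014). Measurement bias and effect restoration in causal inference. \emph{Biometrika} 101, 423--437.
\bibitem[Miao et al.(2018)]{miao2018} Miao, W., Geng, Z. and Tchetgen Tchetgen, E. (2018). Identifying causal effects with proxy variables of an unmeasured confounder. \emph{Biometrika} 105, 987--993.
\bibitem[Pearl(2001)]{pearl2001} Pearl, J. (2001). Direct and indirect effects. \emph{Proc. UAI}, 411--420.
\bibitem[Robins and Greenland(1992)]{robins1992} Robins, J. M. and Greenland, S. (1992). Identifiability and exchangeability for direct and indirect effects. \emph{Epidemiology} 3, 143--155.
\bibitem[Schott(2026)]{schott2026} Schott, C. (2026). Identifying interventional joint distributions via extended bridge functions. arXiv:2605.20007.
\bibitem[Shpitser(2013)]{shpitser2013} Shpitser, I. (2013). Counterfactual graphical models for longitudinal mediation analysis with unobserved confounding. \emph{Cogn. Sci.} 37, 1011--1035.
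\bibitem[Shpitser et al.(2023)]{shpitser2023} Shpitser, I., Wood-Doughty, Z. and Tchetgen Tchetgen, E. (2023). The proximal ID algorithm. \emph{J. Mach. Learn. Res.} 24. arXiv:2108.06818.
\bibitem[Tennenholtz et al.(2020)]{tennenholtz2020} Tennenholtz, G., Mannor, S. and Shalit, U. (2020). Off-policy evaluation in partially observable environments. \emph{Proc. AAAI} 34, 10276--10283.
\bibitem[Zhang et al.(2026)]{zhang2026} Zhang, X., Shan, J. and Li, W. (2026). Proximal mediation analysis with unmeasured treatment-induced confounding. arXiv:2607.02901.
\bibitem[Zhou(2022)]{zhou2022} Zhou, X. (2022). Semiparametric estimation for causal mediation analysis with multiple causally ordered mediators. \emph{J. R. Statist. Soc. B} 84, 794--821.
\end{thebibliography}

\appendix
\section*{Appendix}

The results of Section~\ref{sec:natural} are deduced from those of Section~\ref{sec:general}, so we begin with Theorem~\ref{th:chain}.

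\subsection*{Proof of Theorem \ref{th:chain}}

Let $H_i=E\{h_i(W,\bar v_{d_i})\mid u,s_i\}$ and $Q_i=E\{q_i(Z,\bar v_{d_i})\mid u,s_i\}$, with $H_0=v_K$ and $Q_{N+1}=1$. By condition 2 of Definition~\ref{def:chain}, $H_i$ is also the mean of $h_i$ given $(u,t_i)$, and $Q_{i+1}$ is the mean of $q_{i+1}$ given $(u,t_i)$, wherever $p_{t_i}>0$. Put
\[
R_i=\prod_{l=i}^N\frac{p_{t_l}}{p_{s_l}},\qquad R_{N+1}=1 .
\]
Then $R_i$ depends on $v$ only through $\bar v_{d_i}$.

Condition on $U$ in both sides of \eqref{eq:H}. By conditions 2 and 3, the equation is equivalent to
\begin{equation}\label{eq:Hlat}
\int f(z\mid u,s_i)\Big\{p_{s_i}H_i-\int p_{t_{i-1}}H_{i-1}\prod_{d_i<j\le d_{i-1}}dv_j\Big\}\,dF(u)=0 .
\end{equation}
Here $f(z\mid u,s_i)$ can be taken outside the inner integral because $|s_i|\le d_i$. For $i=1$ no independence at $t_0$ is needed, since $h_0$ is free of $w$. Absolute convergence justifies the changes in the order of integration, and shows that the expression in braces is $F$-integrable. Its ratio to $p_{s_i}$ is therefore integrable given $s_i$, and by \eqref{eq:Hlat} it has mean zero given $(Z,s_i)$. For $i\le r$, completeness and $p_{s_i}>0$ show that the expression in braces vanishes. Multiplying it by $R_i$ gives
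\[
p_{t_i}R_{i+1}H_i=\int p_{t_{i-1}}R_iH_{i-1}\prod_{d_i<j\le d_{i-1}}dv_j .
\]
By induction on $i$ and condition 1,
\begin{equation}\label{eq:unroll}
p_{t_r}R_{r+1}H_r=\int v_K\prod_{(a,j)\in\cE}k_{a,j}\prod_{j>d_r}dv_j .
\end{equation}

In the same way, \eqref{eq:Q} is equivalent to
\begin{equation}\label{eq:Qlat}
\int f(w\mid u,s_i)\,\{p_{s_i}Q_i-p_{t_i}Q_{i+1}\}\,dF(u)=0 .
\end{equation}
For $i>r$, completeness of $W$ gives $Q_i=(p_{t_i}/p_{s_i})Q_{i+1}$, and so $Q_{r+1}=R_{r+1}$. Conditioning on $U$ once more, the right side of \eqref{eq:formula} equals $\iint p_{t_r}Q_{r+1}H_r\,d\bar v_{d_r}\,dF(u)$. This is $\psi(\cE)$ by \eqref{eq:unroll}.

In the categorical case, completeness of $W$ given $s_i$ says that the vectors $f(w\mid u,s_i)$, indexed by $u$, are linearly independent. Hence $h_i$ can be chosen to give any prescribed $H_i$. Choose $H_1,\dots,H_N$ in turn so that the braces in \eqref{eq:Hlat} vanish. The $q_i$ are obtained from \eqref{eq:Qlat} in the same way. \qed

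\subsection*{Proof of Theorem \ref{th:natural}}

Condition on $X$ and let $\cE=\{(0,1),(1,2)\}$. Consider these sequences:
\[
\begin{array}{c|ccccccc}
&t_0&s_1&t_1&s_2&t_2&s_3&t_3\\\hline
\text{(AY)}&(1,m,y)&(1,m)&(0,m)&(0)&\emptyset\\
\text{(MY)}&(1,m,y)&(1,m)&\emptyset&(0)&(0,m)\\
\text{(AM)}&(0,m)&(0)&(1)&(1,m)&(1,m,y)&(1)&\emptyset
\end{array}
\]
In each row the $p_{s_i}$ are positive by Assumption~\ref{as:latent}, and the product in condition 1 of Definition~\ref{def:chain} is
\[
\frac{p_{(0,m)}}{p_{(0)}}\,\frac{p_{(1,m,y)}}{p_{(1,m)}}=f(m\mid A=0,u)f(y\mid A=1,m,u).
\]
Condition 2 follows by reading each row from left to right, with all independences also conditional on $U$:
\begin{itemize}
\item[] (AY): $Z\indep Y\mid A,M$; \ $W\indep A\mid M$; \ $Z\indep M\mid A$; \ $W\indep A$.
\item[] (MY): $Z\indep Y\mid A,M$; \ $W\indep(A,M)$; \ $Z\indep A$; \ $W\indep M\mid A$.
\item[] (AM): $Z\indep M\mid A$; \ $W\indep A$; \ $Z\indep M\mid A$; \ $W\indep Y\mid A,M$; \ $Z\indep(M,Y)\mid A$; \ $W\indep A$.
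\end{itemize}
Condition 3 is the first sentence of Assumption~\ref{as:proxy}. At $(1,m,y)$ in the last row we also use $(Z,W)\indep Y\mid A,M,U$.

Assumption~\ref{as:complete} gives completeness at every $s_i$, except $s_3=(1)$ in the last row. There $Z\indep M\mid A,U$. So if $E\{g(U)\mid Z,A=1\}=0$, the function $g(U)/f(m\mid A=1,U)$ is integrable given $(A=1,M=m)$ and has mean zero given $(Z,A=1,M=m)$. Hence $g=0$.

Equations \eqref{eq:H} reduce to \eqref{eq:h1}--\eqref{eq:h0} in the first row, and to \eqref{eq:h1} and \eqref{eq:h2} in the second. In the third, \eqref{eq:g1}--\eqref{eq:g3} say that they are solved by $yg_1$, $yg_2$ and $g_3$. Apply Theorem~\ref{th:chain} with $r=N$, average over $X$, and use \eqref{eq:latent}. \qed

\subsection*{Proof of Theorem \ref{th:main}, Part 1}

Let $J_Z$ be the set of $j\in\{0,\dots,K\}$ for which $V_j$ is adjacent to $Z$, and define $J_W$ likewise. These sets are disjoint by (i). Arrange the histories on a path,
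\[
(0,\bar v_K)\;\text{---}\;\cdots\;\text{---}\;(0)\;\text{---}\;\emptyset\;\text{---}\;(1)\;\text{---}\;\cdots\;\text{---}\;(1,\bar v_K).
\]
Call the edge that joins $(a,\bar v_j)$ to the next shorter history the \emph{link} $(a,j)$. It is a $Z$-link if $j\in J_Z$, and a $W$-link if $j\in J_W$. Note that $p_t$ is the product of the $k_{a,j}$ over the links between $\emptyset$ and $t$.

\begin{lemma}\label{lem}
In a regular model for an admissible diagram:
\begin{enumerate}
\item[(a)] $Z$ and $W$ are independent given $U$ and any history;
\item[(b)] $f(z\mid u,t)$ is the same at both ends of any link that is not a $Z$-link, and likewise for $W$;
\item[(c)] $E\{I(A=b)\tilde V_K\}=\psi(\cE^b)$ for $b=0,1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $v_0=a$. By (i) and (ii), the only possible parent of a proxy other than $U$ is $A$. If $A\to Z$, rewrite $f(a\mid u)f(z\mid a,u)$ as $f(z\mid u)f(a\mid z,u)$, and similarly for $W$. For $t=(a,\bar v_j)$, the Markov factorisation then reads
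\begin{equation}\label{eq:fact}
f(z,w,t\mid u)=\ell^Z_t(z)\,\ell^W_t(w)\prod_{0\le i\le j,\ i\notin J_Z\cup J_W}f(v_i\mid v_0,\dots,v_{i-1},u),
\end{equation}
where
\[
\ell^Z_t(z)=f(z\mid u)\prod_{i\in J_Z,\ i\le j}f(v_i\mid v_0,\dots,v_{i-1},z,u)
\]
and $\ell^W_t$ is defined in the same way. Summing the case $j=0$ over $a$ shows that \eqref{eq:fact} also holds for $t=\emptyset$, with empty products. This proves (a). It also proves (b), since $f(z\mid u,t)$ is proportional to $\ell_t^Z(z)$.

Integrate \eqref{eq:fact} over $z$ and $w$. For $j\in J_Z$, the factor $k_{a,j}$ is the ratio of the values of $\int\ell^Z_t\,dz$ at the two ends of the link $(a,j)$. This integral is one at $\emptyset$ and is unchanged across other links. Hence
\begin{equation}\label{eq:tele}
\int\ell^Z_{(a,\bar v_K)}(z)\,dz=\prod_{j\in J_Z}k_{a,j},
\end{equation}
and similarly for $W$. For $j\notin J_Z\cup J_W$, the $j$th factor in \eqref{eq:fact} is $k_{a,j}$.

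If a proxy is a child of $A$ and a parent of $V_j$, then $\alpha_j=*$ by (iii). So every $\tilde V_j$ is computed from the factual values of the proxies. By independence of the errors, the density of $(Z,W,A,\tilde V_1,\dots,\tilde V_K)$ at $(z,w,b,v)$ given $U=u$ is \eqref{eq:fact} with $j=K$, except that the factor for $v_i$ uses the exposure $\alpha_i(b)$. By (iii), this exposure is the same for all factors in $\ell^Z$, and the same for all factors in $\ell^W$. Integrating over $z$ and $w$ with \eqref{eq:tele} gives $\prod_{j=0}^Kk_{\alpha_j(b),j}$, and (c) follows.
\end{proof}

It remains to build a chain for $\cE^b$. Put $t^Z=(\alpha_j(b),\bar v_K)$ for any $j\in J_Z$, or $t^Z=\emptyset$ if $J_Z$ is empty. By (iii) this is well defined, and a $Z$-link belongs to $\cE^b$ exactly when it lies between $\emptyset$ and $t^Z$. Define $t^W$ in the same way. Walk, one link at a time, along the route
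\[
t^W\to\emptyset\to(0,\bar v_K)\to\emptyset\to(1,\bar v_K)\to\emptyset\to t^Z .
\]
We shall \emph{mark} some of the steps. Start with the product $p_{t^W}$, and multiply it by $p_t/p_s$ at each marked step from $s$ to $t$. A marked step over the link $(a,j)$ raises the exponent of $k_{a,j}$ by one if it leads away from $\emptyset$, and lowers it by one otherwise.

Mark no step over a $W$-link. Its exponent stays at its initial value, which is one if the link is in $\cE^b$ and zero otherwise. Mark every step over a $Z$-link. Its exponent then always equals its exponent in $p_t$, where $t$ is the current position, and so it ends at the required value. Every other link is crossed at least once in each direction, and its initial and required exponents both lie in $\{0,1\}$. If they differ, mark one crossing in the appropriate direction. The final product is $\prod_{(a,j)\in\cE^b}k_{a,j}$.

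Now cut the walk into alternating runs of unmarked and marked steps, beginning with an unmarked run and ending with a marked one; the first and last may be empty. Let the $i$th unmarked run go from $t_{i-1}$ to $s_i$, and the $i$th marked run from $s_i$ to $t_i$. Condition 1 of Definition~\ref{def:chain} holds by construction. Unmarked runs contain no $Z$-link and marked runs contain no $W$-link, so conditions 2 and 3 follow from Lemma~\ref{lem}. Lemma~\ref{lem}(c) and Theorem~\ref{th:chain} give the remaining claims. \qed

\subsection*{Proof of Theorem \ref{th:main}, Part 2}

All variables are binary. A strictly positive law that factorises according to a subgraph of the diagram is the law of a model for the diagram. For each violation of Definition~\ref{def:adm}, we give a curve of such laws, indexed by small $\eps$, along which the observed law is constant and $\psi_\alpha$ has non-zero derivative at $\eps=0$.

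\paragraph{Base laws.}
A \emph{noisy copy} of a variable agrees with it with probability $3/4$, through an independent error. At $\eps=0$, $U$ is a fair coin and $Z$ and $W$ are noisy copies of $U$. The other \emph{active} variables are $A$, one variable $T=V_j$ with $j\ge1$, and sometimes $M=V_i$ with $1\le i<j$. They have one of the following joint laws with $U$.
\begin{itemize}
\item[] \emph{Law I}, for $\alpha_j\ne*$. $T$ is a noisy copy of $U$, and $A$ is a noisy copy of $T$.
\item[] \emph{Law II}, for $\alpha_i\ne\alpha_j$. Let $b$ be the value with $\alpha_j\in\{b,*\}$ and $\alpha_i\in\{1-b,*\}$. $T$ is a noisy copy of $U$, and $A$ is an independent fair coin. $M$ is a noisy copy of $T$ if $A=b$, and an independent fair coin otherwise.
\item[] \emph{Law III}, for $j=1$. $A$ is an independent fair coin. $T$ is a noisy copy of $U$ if $A=\alpha_1$, and an independent fair coin otherwise.
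\end{itemize}
These descriptions specify distributions only; the structural equations come from factorising in the causal order. Along the whole curve, the remaining $V_l$ are independent fair coins, except that $Y$ is a noisy copy of $T$ when $j<K$. Thus $\psi_\alpha$ equals $\tau$ or $1/4+\tau/2$, where $\tau=E(\tilde V_j)$.

At $\eps=0$, the tables of $(U,Z)$, $(U,W)$ and $(Z,W)$ given any history are products of a positive diagonal matrix and the invertible noisy-copy matrix. By continuity they stay invertible for small $\eps$. The models are therefore regular and every $B_t$ is invertible.

On the curves through Law II, $A$ remains a fair coin that is independent of $U$ and of any proxy that is a parent of $M$ or $T$. Put $\theta=E[T\{b,M(1-b)\}]$. If neither $\alpha_i$ nor $\alpha_j$ is $*$, then $\tau=\theta$. Otherwise $\tau=\{\theta+P(T=1\mid A=a)\}/2$, where $a$ is the label that is not $*$. In both cases it suffices to move $\theta$.

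\paragraph{Mixing.}
Suppose that the law of the active variables is $F_u(s)G_u(s')$, where $(S,S')$ splits the observed ones and $G_u$ is the law of $S'$ given $U=u$. Put
\begin{equation}\label{eq:mix}
F_0^\eps=F_0+\eps F_1,\qquad F_1^\eps=(1-\eps)F_1,\qquad G_0^\eps=G_0,\qquad G_1^\eps=\frac{G_1-\eps G_0}{1-\eps}.
\end{equation}
For small $\eps$ this is a positive law, and $\sum_uF_u^\eps G_u^\eps=\sum_uF_uG_u$. This is the familiar indeterminacy of two-way latent class models \citep{gilula1979}.

Let $T$ belong to $S$, let $c$ denote values of some other components of $S$, and put $\mu_u(c)=P(T=1\mid c,U=u)$. Consider $\sum_{c,u}\lambda_u(c)\mu_u(c)$, where the weights $\lambda_u$ transform in the same way as $F_u$. Under \eqref{eq:mix}, $\mu_1$ is constant, while $\mu_0$ has derivative $\rho(\mu_1-\mu_0)$ at zero, with $\rho(c)=P(c,U=1)/P(c,U=0)$. The derivative of the sum at zero is therefore
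\begin{equation}\label{eq:deriv}
\sum_c\{\lambda_0(c)\rho(c)-\lambda_1(c)\}\{\mu_1(c)-\mu_0(c)\}.
\end{equation}

Under Law I, suppose first that no proxy confounds $A$ and $T$. Then $\tau$ has this form, with the single value $c=\{A=\alpha_j\}$ and $\lambda_u=P(U=u)=1/2$. Here $\mu_1-\mu_0=2/5$, and $\rho$ is $5/3$ for $\alpha_j=1$ and $3/5$ for $\alpha_j=0$. So \eqref{eq:deriv} equals $2/15$ or $-2/25$.

Under Law II, suppose first that no proxy is a parent of $M$ or $T$. Then $\theta$ has this form, with $c=\{A=b,M=m\}$ for $m=0,1$ and $\lambda_u=P(U=u,M=m\mid A=1-b)=1/4$. Again $\mu_1-\mu_0=2/5$, and $\rho$ takes the two values $5/3$ and $3/5$. So \eqref{eq:deriv} equals $2/75$.

If $Z$ is a common parent of $A$ and $T$ under Law I, or of $M$ and $T$ under Law II, we add $z$ to $c$ and to the event whose probability is $\lambda_u$. At $\eps=0$ this multiplies $\lambda_u(c)$ and $P(c,U=u)$ by $P(z\mid u)$ and leaves $\mu_u$ unchanged. Each term of \eqref{eq:deriv} is multiplied by $P(z\mid U=1)$, so the sum is the same. In all these cases the derivative is non-zero.

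\paragraph{The violations.}
Up to exchanging $Z$ and $W$, an inadmissible diagram falls under one of six cases. If (ii) fails, Case 2 applies. If (ii) holds, a failure of (i) gives Case 1, 5 or 6, and a failure of (iii) gives Case 3 or 4.

\emph{Case 1: $Z$ and $W$ are adjacent.} Use Law I with $j=1$, and mix with $S=(A,T)$ and $S'=(Z,W)$. The diagram allows any law of $(Z,W)$ given $U$.

\emph{Case 2: $V_j\to Z$ with $j\ge1$.} Use Law I if $\alpha_j\ne*$, and Law II with $i=1$ otherwise. Mix with $S'=W$. In both base laws, the active variables that precede $T$ are independent of $(U,Z)$ given $T$. Their conditional law given $T$ is thus a common factor of $F_0$ and $F_1$, and this independence is preserved. So the mixed law factorises with $T$ and $U$ as the only parents of $Z$.

\emph{Case 3: $Z$ is adjacent to $A$, and $Z\to V_j$ with $\alpha_j\ne*$.} Use Law I and mix with $S'=W$. The diagram allows any law of $(Z,A,T)$ given $U$. We include $z$ in $c$ if $Z\to A$, and omit it if $A\to Z$.

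\emph{Case 4: $Z\to V_i$ and $Z\to V_j$, with $1\le i<j$ and $\alpha_i\ne\alpha_j$.} Use Law II and mix with $S'=W$. Then $A$ remains a fair coin independent of $(U,Z)$, and the diagram allows any law of $(M,T)$ given $(A,Z,U)$. We include $z$ in $c$.

\emph{Case 5: $Z\to V_j\leftarrow W$ with $j\ge1$.} Choose the base law as in Case 2, and fix one of the values $c$ used for it above. Keep all conditional probabilities fixed, except that
\[
\frac{\eps(2u-1)}{P(u,z,w,c)}\quad\text{is added to}\quad P(T=1\mid u,z,w,c).
\]
The changes cancel on summing over $u$, so the observed law is constant. The value of $\tau$ under Law I, or $\theta$ under Law II, changes by
\[
4\eps\left\{\frac{\lambda_1(c)}{P(c,U=1)}-\frac{\lambda_0(c)}{P(c,U=0)}\right\}.
\]
This is non-zero because $\lambda_0=\lambda_1$ and $\rho\ne1$.

\emph{Case 6: $A$ is adjacent to both proxies.} Use Law III, and keep the law of $T$ given all other active variables fixed. Then $\tau=1/4+P(U=1)/2$. Since $T$ is an independent coin when $A\ne\alpha_1$, we may change the law of $(U,Z,W)$ in that arm in any way that preserves its $(Z,W)$ margin.

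If $A\to W$, apply \eqref{eq:mix} in that arm only, with $S=Z$ and $S'=W$. The proxies remain independent given $(A,U)$, which is all that the diagram requires, and $P(U=1)$ becomes $1/2-\eps/4$. The case $A\to Z$ is symmetric.

If $Z\to A\leftarrow W$, apply \eqref{eq:mix} to the marginal law of $(U,Z,W)$ to obtain $P^\eps(u,z,w)$. Keep $P(u,z,w,A=\alpha_1)$ fixed, and give the other arm the mass $P^\eps(u,z,w)-P(u,z,w,A=\alpha_1)$. The proxies remain independent given $U$, and $P(U=1)$ becomes $(1-\eps)/2$. \qed

\subsection*{Proof of Theorem \ref{th:sharp}}

For $\alpha=(0,1)$, the labels of $A$, $M$ and $Y$ are distinct. Admissibility then says that the proxies are not adjacent, that each has at most one neighbour among $A$, $M$ and $Y$, that these neighbours differ, and that edges between a proxy and $M$ or $Y$ point away from the proxy. These are the subgraphs of Figure~\ref{fig}, and Part 1 follows from Theorem~\ref{th:main}.

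For Part 2, write the joint law as $F_uG_u$, where
\begin{align*}
F_u&=P(u,z,a,m),& G_u&=P(w\mid u)P(y\mid a,m,w,u)&&\text{if $Z\to M$ is added},\\
F_u&=P(u,w)P(m,y\mid a,w,u),& G_u&=P(z,a\mid u)&&\text{if $W\to M$ is added}.
\end{align*}
At any positive law, \eqref{eq:mix} preserves the observed law. It also preserves the stated form. In the first line $G_u^\eps$ is a law of $(W,Y)$ given $(a,m)$ whose $W$ margin is free of $(a,m)$. In the second, the sum of $F^\eps_u$ over $(m,y)$ is free of $a$.

The derivative of $\psi$ at $\eps=0$ is a rational function of the conditional probabilities. In the first line it is non-zero at Law I with $T=M$, where the curve is that of Case 3. In the second it is non-zero at Law II with $T=Y$, where the curve is that of Case 4 with the proxies exchanged. It is therefore non-zero almost everywhere. The determinants that define regularity are polynomials that do not vanish at these base laws, so they too are non-zero almost everywhere. At any positive law where all these quantities are non-zero, $\psi$ covers an interval as $\eps$ ranges over a neighbourhood of zero. \qed

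\subsection*{Proof of Theorem \ref{th:mr}}

Multiplying \eqref{eq:H} by $q(z,\bar v_{d_i})$ and \eqref{eq:Q} by $h(w,\bar v_{d_i})$, and integrating, gives
\[
\mathcal S_i(q,h_i)=\mathcal T_{i-1}(q,h_{i-1}),\qquad \mathcal S_i(q_i,h)=\mathcal T_i(q_{i+1},h).
\]
By the first identity and Theorem~\ref{th:chain}, $\Phi$ equals $\mathcal T_N(1,h_N)=\psi(\cE)$ at the true functions. Expand $\Phi(\tilde q,\tilde h)$ by bilinearity. The terms linear in $\Delta q_i$ cancel by the first identity, and those linear in $\Delta h_i$ cancel by the second. What remains is \eqref{eq:bias}. If $\Delta h_i=0$ for $i\le r$ and $\Delta q_i=0$ for $i>r$, each of its terms has a zero argument.

For the last claim, condition on the training data for one fold. The average over that fold of $\varphi(O;\hat q,\hat h)-\varphi(O;q,h)$ has conditional mean \eqref{eq:bias} and conditional variance $o_p(n^{-1})$. By Chebyshev's inequality it is $o_p(n^{-1/2})$. Sum over the folds and apply the central limit theorem to $\varphi(O;q,h)$. \qed

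\subsection*{Examples with a continuous confounder}

Let $U,e_1,\dots,e_4$ be independent standard normal variables, let $P(A=0\mid U)=\{1+\exp(U)\}^{-1}$, and let $W=U+e_1$. In both examples, $Z$ given $U$ and the relevant history is normal, with fixed variance and a mean that has non-zero slope in $U$. Assumption~\ref{as:complete} follows, because convolution with a normal density is injective on finite signed measures. By \eqref{eq:Hlat}, it suffices to check the bridge equations conditional on $U$.

\begin{example}
($Z$ causes the mediator) Let $Z=U+e_2$, $M=A+Z-U/2+e_3$ and $Y=A+M+W+U+e_4$. Then {\rm(MY)} holds, and we may take
\[
h_1(w,m)=1+m+2w,\qquad h_2(w,m)=h_1(w,m)+h_1(w-1,m)\exp(w-1/2).
\]
Given $U=u$, these have means $1+m+2u=E(Y\mid A=1,m,u)$ and $(1+m+2u)/P(A=0\mid u)$, as required.
\end{example}

\begin{example}
($W$ causes the mediator) Let $Z=U+A+e_2$, $M=A+W-U/2+e_3$ and $Y=A+M+U+e_4$. Then {\rm(AM)} holds. Let $g_1(w,m)$ be the $\mathcal N(w/2,7/4)$ density at $m$, and put
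\[
g_2(w,m)=\exp(w/3-2m/3+7/18),\qquad g_3(w)=1+3w/2 .
\]
The mean of $g_1(W,m)$ given $u$ is the $\mathcal N(u/2,2)$ density, which is $f(m\mid A=0,u)$. Given $(u,A=1,m)$, $W$ is $\mathcal N\{3u/4+(m-1)/2,\,1/2\}$, so $g_2(W,m)$ has mean $\exp\{(1-2m+u)/4\}=f(m\mid A=0,u)/f(m\mid A=1,u)$. Finally, $g_3(W)$ and $Yg_2(W,M)$ both have mean $1+3u/2$ given $(u,A=1)$.
\end{example}

\end{document}
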